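\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\mct}{\mathcal T}
\newcommand{\trees}{\mathcal{T}\!\!rees}
\newcommand{\MPT}{\mathbf{MPT}}
\newcommand{\Diff}{\mathrm{Diff}^\infty(M,\lambda)}
\newcommand{\pow}[1]{\overline{\{#1^n:n\in\bz\}}}
\newcommand{\pf}{\par\noindent$\vdash$\ \ }
\newcommand{\qed}{\nopagebreak\hfill$\dashv$\par\bigskip}

\title{A Short Proof that Measure Preserving\\ Diffeomorphisms of the Torus are Unclassifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

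\begin{document}
\maketitle

\begin{abstract}
Foreman and Weiss proved that measure isomorphism of area preserving diffeomorphisms of the torus, the disk or the annulus is not Borel, by a reduction that also controls the centralizer. We give a short self-contained proof of their full theorem. Explicit skew products on an infinite dimensional torus take the place of the symbolic constructions.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1932 von Neumann \cite{vN} asked how one can tell whether two measure preserving transformations are isomorphic. For two classes the answer is classical. Ergodic transformations with pure point spectrum are determined by their eigenvalues \cite{HvN}, and Bernoulli shifts by their entropy \cite{Orn}.

To rule out a general answer one needs a test that any answer would pass. Descriptive set theory provides one: if isomorphism can be decided by computing Borel invariants and comparing them in a Borel way, then the isomorphic pairs form a Borel set. Hjorth \cite{Hj} showed that arbitrary measure preserving transformations fail this test. Foreman, Rudolph and Weiss \cite{FRW} showed that the ergodic ones fail it too. Their examples are symbolic systems, so a question remained:
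\begin{center}
Does isomorphism become Borel when it is restricted to diffeomorphisms?
\end{center}
Foreman and Weiss \cite{FW} proved that it does not. Throughout, $M$ is the torus $\bt^2$, the closed disk or the closed annulus, $\lambda$ is normalized area, and $\Diff$ is the group of $\lambda$-preserving $C^\infty$-diffeomorphisms of $M$ with the $C^\infty$-topology.

\begin{theorem}[Foreman--Weiss]\label{notborel}
The set of measure isomorphic pairs is not Borel in $\Diff\times\Diff$.
\end{theorem}

Their precise result is a reduction from the space of trees. In its statement, the centralizer $C(T)$ and the closure are taken in the group of all measure preserving transformations, with the weak topology.

\begin{theorem}[Foreman--Weiss]\label{main}
There is a continuous map $F^s:\trees\to\Diff$ such that for every tree $\mct$ the diffeomorphism $T=F^s(\mct)$ is ergodic, and
\begin{enumerate}
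\item $T\cong T^{-1}$ if and only if $\mct$ has an infinite branch;
\item $C(T)\ne\pow{T}$ if and only if $\mct$ has at least two infinite branches.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The following sets are complete analytic:
\begin{itemize}
\item the ergodic $T\in\Diff$ with $T\cong T^{-1}$;
\item the ergodic $T\in\Diff$ with $C(T)\ne\pow{T}$;
\item the isomorphic pairs of ergodic elements of $\Diff$.
\end{itemize}
\end{corollary}

The purpose of this paper is to give a short proof of these statements, for all three surfaces at once.

The proof in \cite{FW} rests on the random word construction of \cite{FRW}, a symbolic representation of Anosov--Katok diffeomorphisms \cite{FWa}, and a functor from odometer based to circular systems \cite{FWb}. It then has to analyze the isomorphisms that this functor does not see. Gerber and Kunde \cite{GK} later proved non-Borelness for Kakutani equivalence as well as isomorphism, using Feldman patterns. There are also versions for weakly mixing diffeomorphisms \cite{Ku}, for mixing diffeomorphisms of $\bt^5$ \cite{GKmix}, and for Cantor minimal systems \cite{DGKKK}. All of these build on hierarchies of words. The proof below uses no words and no result from these papers. It does not give their extensions to other classes or other equivalence relations.

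Several of the ideas are inherited. From \cite{FRW} we take the plan of comparing $T$ with $T^{-1}$, and the device of detecting branches by weights on nodes that add up over children. Skew products were first used to distinguish a transformation from its inverse by Anzai \cite{An}. The form of the commuting maps in Proposition \ref{rigid} is familiar for group extensions \cite{An,Ne}, and cocycles built from independent blocks are familiar from Morse sequences \cite{Ke}. Section \ref{smooth} uses the conjugation method of Anosov and Katok \cite{AK}, and Lemma \ref{dense} is a form of their approximation of permutations by diffeomorphisms. The closest precedents we know for Theorem \ref{realize} are their smooth models of translations of tori and Benhenda's smooth Gaussian--Kronecker system \cite{Be}.

What is new here, to our knowledge, is the passage through actions of a direct sum of circles and the coding of trees by such actions. It also shows that non-Borelness occurs already among compact abelian group extensions of rotations (Remark \ref{distal}).

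\section{An Outline of the Argument}

Let $A$ be the direct sum of countably many circles. We first code a tree by a measure preserving action $\Phi$ of $A$, and only afterwards produce a single transformation.

\begin{enumerate}
\item (Section \ref{skew}.) To suitable families of characters of a torus $X=\bt^I$ we attach an ergodic action $\Phi$ by skew products over $X$. Every transformation that commutes with $\Phi$, or reverses it, lies over a map $x\mapsto\beta\pm x$. The $\beta$ that occur are those for which certain explicit series converge.

\item (Section \ref{coding}.) Given a tree, we choose the characters so that such a $\beta$ determines a flow on the tree. The flow has value $1/2$ at the root for a reversing map and value $0$ for a commuting map. A commuting map lies in the weak closure of $\Phi(A)$ exactly when its flow vanishes. A flow of the first kind needs one infinite branch, and a nonzero flow of the second kind needs two.

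\item (Section \ref{smooth}.) For a general class of actions $\Phi$, the weak closure of $\Phi(A)$ is generated by one transformation that has a smooth model on $M$. This generator has the same commuting and reversing maps as the action.
\end{enumerate}

The first two steps involve no growth conditions. The third is a limiting argument that makes no reference to trees. There are therefore no competing numerical requirements to reconcile.

\section{Preliminaries}\label{prelim}

We write $\bt=\mathbb R/\bz$ and $e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ is the distance from $\theta\in\bt$ to $0$. Sets of measure zero are ignored.

\subsection{Measure Preserving Transformations}

We use the following standard facts (see \cite{Ha,Kec}). All standard non-atomic probability spaces are isomorphic. The invertible measure preserving transformations of such a space $\Omega$ form a Polish group $\MPT(\Omega)$ in the weak topology, and the ergodic ones form a $G_\delta$ subset. If $\Omega$ is a compact metric space, weak convergence is convergence in measure.

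\begin{fact}[Weak Approximation Theorem \cite{Ha}]\label{halmos}
Cut a rectangle $\Delta$ into a $2^k\times 2^k$ grid of congruent cells and consider the maps that permute the cells by translations. As $k$ varies, these maps form a dense subset of $\MPT(\Delta)$.
\end{fact}

The usual statement is for dyadic intervals. Interleaving binary digits turns it into this one.

\subsection{Diffeomorphisms}

The group $\Diff$ is Polish, and its inclusion in $\MPT(M)$ is continuous. Fix complete compatible metrics $d_\infty$ on $\Diff$ and $d$ on $\MPT(M)$.

Each of the three surfaces contains the cylinder $\bt\times(0,1)$ as an open set of full measure, with $d\lambda=d\theta\,dr$. For the disk, use $(\theta,r)\mapsto\sqrt r\,e(\theta)$. The rotations $R_t(\theta,r)=(\theta+t,r)$ extend to a smooth circle action on $M$. Compactly supported diffeomorphisms of the cylinder extend to $M$ by the identity.

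\subsection{Trees}

A \emph{tree} is a subset of $\nn^{<\nn}$ closed under initial segments. The trees form a closed subspace $\trees$ of $2^{\nn^{<\nn}}$. We write $|\sigma|$ for the length of $\sigma$, and call the sequences $\sigma^\frown k$ its \emph{children}. An \emph{infinite branch} of $\mct$ is an element of $\nn^\nn$ whose finite initial segments all lie in $\mct$. Fix an enumeration $\sigma_0=\emptyset,\sigma_1,\dots$ of $\nn^{<\nn}$ in which every sequence precedes its children.

An analytic set is \emph{complete} if every analytic subset of $\nn^\nn$ is its preimage under a continuous map. Such a set is not Borel.

\begin{fact}[\cite{Kec}, Theorem 27.1]\label{illfounded}
The trees with an infinite branch form a complete analytic set.
\end{fact}

\subsection{Toral Actions}\label{toral}

Let $L$ be a countably infinite set with a fixed enumeration, and give $\Omega=\bt^L$ its Haar measure. Let $A\subseteq\Omega$ be the group of finitely supported elements, and let $A_n\cong\bt^n$ consist of those supported on the first $n$ coordinates. Comparing Fourier coefficients gives:

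\begin{fact}\label{fourier}
Let $L'\subseteq L$. If a measurable function on $\bt^L$ is invariant under every translation whose support is a finite subset of $L'$, then it does not depend on the coordinates in $L'$.
\end{fact}

\begin{definition}
A homomorphism $\Phi:A\to\MPT(\Omega)$ is a \emph{toral action} if for each $n$ there is a $Q\in\MPT(\Omega)$ such that $Q\Phi(a)Q^{-1}$ is translation by $a$ for all $a\in A_n$. We write $W(\Phi)$ for the weak closure of $\Phi(A)$.
\end{definition}

In particular $\Phi$ is continuous on each $A_n$, and $W(\Phi)$ is an abelian group.

\begin{lemma}\label{generator}
Suppose that $\pow{U}=W(\Phi)$. If $\Phi$ is ergodic, so is $U$. For $S\in\MPT(\Omega)$ and $\epsilon=\pm1$, we have $SUS^{-1}=U^\epsilon$ if and only if
\begin{equation}\label{commute}
S\Phi(a)S^{-1}=\Phi(\epsilon a)\quad\text{for all }a\in A.
\end{equation}
\end{lemma}

\pf The $V\in W(\Phi)$ that fix a given set form a closed subgroup. So do the $V\in W(\Phi)$ with $SVS^{-1}=V^\epsilon$. A closed subgroup contains $U$ if and only if it contains $\Phi(A)$.\qed

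\section{Skew Products and their Centralizers}\label{skew}

Let $I$ and $J$ be disjoint countably infinite sets. Put $X=\bt^I$, $Y=\bt^J$ and $L=I\cup J$, so that $\Omega=X\times Y$. Let $\nu$ be Haar measure on $X$. A \emph{character} $\chi:X\to\bt$ is a finite integer combination of coordinates, and its \emph{support} is the set of coordinates that occur in it.

For each $j\in J$ suppose that we are given:
\begin{itemize}
\item a set $\Lambda_j$ of nonzero characters with pairwise disjoint supports;
\item a phase $c_j\in\bt$.
\end{itemize}

\subsection{The Action}

Define $f:\bt\to\{0,\frac12\}\subseteq\bt$ by setting $f(\theta)=\frac12$ exactly when $\|\theta\|<\frac18$. For $\chi\in\Lambda_j$ let
\[u_{j,\chi}(x)=f(\chi(x)-c_j).\]
We would like to conjugate the translations of $\Omega$ by the shear that adds $\sum_\chi u_{j,\chi}(x)$ to $y_j$. This series diverges, but its increments need not.

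Consider a map $g(x)=\beta+\epsilon x$ of $X$, with \emph{sign} $\epsilon=\pm1$. When $\epsilon=1$ we denote $g$ simply by $\beta$. Put
\[v^g_{j,\chi}=u_{j,\chi}\circ g-u_{j,\chi},\qquad \delta^g_{j,\chi}=\chi(\beta)-(1-\epsilon)c_j.\]
For fixed $g$ and $j$ the functions $v^g_{j,\chi}$ depend on disjoint sets of coordinates, so they are independent.

Drop the indices for a moment and let $\theta=\chi(x)-c_j$, which is uniformly distributed. Since $f$ is even, $v=f(\theta+\epsilon\delta)-f(\theta)$. Two arcs of length $\frac14$ whose centers differ by $\delta$ have a symmetric difference of measure $2\min(\|\delta\|,\frac14)$. This number is at most $\frac12$, and $e(v)=-1$ wherever $v\neq0$. Hence
\begin{equation}\label{oneterm}
\|\delta\|\le\nu(v\ne0)\le2\|\delta\|,\qquad 0\le\int e(v)\,d\nu\le\exp(-2\|\delta\|).
\end{equation}

\begin{definition}
The map $g$ is \emph{admissible} if for every $j\in J$,
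\[N_j(g):=\sum_{\chi\in\Lambda_j}\|\delta^g_{j,\chi}\|<\infty.\]
\end{definition}

If $g$ is admissible, then by \eqref{oneterm} and the Borel--Cantelli lemma the sum
\[D_{g,j}(x)=\sum_{\chi\in\Lambda_j}v^g_{j,\chi}(x)\]
has only finitely many nonzero terms for almost every $x$. This defines a map $D_g:X\to\{0,\frac12\}^J\subseteq Y$. By \eqref{oneterm} and independence,
\begin{equation}\label{twobounds}
\nu(D_{g,j}\ne0)\le2N_j(g),\qquad 0\le\int e(D_{g,j})\,d\nu\le\exp(-2N_j(g)).
\end{equation}

We have $v^{gg'}=v^g\circ g'+v^{g'}$ and $v^{g^{-1}}=-v^g\circ g^{-1}$. So by \eqref{oneterm} the admissible maps form a group, and $D_{gg'}=D_g\circ g'+D_{g'}$. For admissible $g$ of sign $\epsilon$ and for $\gamma\in Y$, define $[g,\gamma]\in\MPT(\Omega)$ by
\[[g,\gamma](x,y)=\big(gx,\ \gamma+\epsilon y+D_g(x)\big).\]
Because $D_{g'}=-D_{g'}$, these transformations multiply by the rule
\begin{equation}\label{law}
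[g,\gamma]\,[g',\gamma']=[gg',\gamma+\epsilon\gamma'].
\end{equation}
A finitely supported translation of $X$ is admissible, since it meets the supports of only finitely many members of each $\Lambda_j$. We can therefore define a homomorphism on $A$ by
\[\Phi(t,\gamma)=[t,\gamma].\]

\begin{lemma}\label{action}
$\Phi$ is an ergodic toral action.
\end{lemma}

\pf Fix $n$. Let $u_j$ be the sum of the finitely many $u_{j,\chi}$ for which the support of $\chi$ meets the first $n$ coordinates of $L$, and let $u=(u_j)_{j\in J}$. For $(t,\gamma)\in A_n$ we have $D_t(x)=u(x+t)-u(x)$. Thus $Q(x,y)=(x,y-u(x))$ conjugates $\Phi(t,\gamma)$ to translation by $(t,\gamma)$.

A function invariant under the maps $\Phi(0,\gamma)$ does not depend on $y$, by Fact \ref{fourier}. If it is also invariant under the maps $\Phi(t,0)$, it is constant by the same fact.\qed

\subsection{Commuting and Reversing Transformations}

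\begin{proposition}\label{rigid}
Let $\epsilon=\pm1$. A transformation $S\in\MPT(\Omega)$ satisfies \eqref{commute} if and only if $S=[g,\gamma]$ for some admissible $g$ of sign $\epsilon$ and some $\gamma\in Y$.
\end{proposition}

\pf These maps satisfy \eqref{commute} by \eqref{law}. Conversely, suppose that $S=(S_1,S_2)$ satisfies \eqref{commute}. The function $S_1(x,y)-\epsilon x$ is $\Phi$-invariant, so it is a constant $\beta$. The function $S_2(x,y)-\epsilon y$ is invariant under the maps $\Phi(0,\gamma)$, so it depends only on $x$. Thus
\[S(x,y)=(gx,\ \epsilon y+w(x)),\qquad gx=\beta+\epsilon x,\]
for a measurable $w:X\to Y$. For finitely supported $t$, the second coordinate of the identity $S\Phi(t,0)=\Phi(\epsilon t,0)S$ says that $w(x+t)-w(x)=D_{\epsilon t}(gx)-D_t(x)$. Since $gx+\epsilon t=g(x+t)$, this can be rewritten as
\begin{equation}\label{increments}
w_j(x+t)-w_j(x)=\sum_{\chi\in\Lambda_j}\big(v^g_{j,\chi}(x+t)-v^g_{j,\chi}(x)\big),
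\end{equation}
where all but finitely many terms vanish identically.

We show that $g$ is admissible. Fix $j$. The supports of the members of $\Lambda_j$, together with the remaining singletons, partition $I$ into finite blocks. Enumerate the blocks and let $I_m$ be the union of the first $m$. Let $V_m$ be the sum of the $v^g_{j,\chi}$ for which $\chi$ is supported in $I_m$. By \eqref{increments} and Fact \ref{fourier}, $w_j-V_m$ does not depend on the coordinates in $I_m$. The conditional expectation of $e(w_j)$ given those coordinates is therefore
\[z_m\,e(V_m),\qquad\text{where }z_m=\int e(w_j-V_m)\,d\nu.\]
These conditional expectations converge to $e(w_j)$ in $L^2$, so $|z_m|\to1$. Fix an $m$ with $z_m\ne0$. For $m'>m$ the functions $w_j-V_{m'}$ and $V_{m'}-V_m$ are independent. So by \eqref{oneterm},
\[0<|z_m|=|z_{m'}|\prod_\chi\int e(v^g_{j,\chi})\,d\nu\le\exp\Big(-2\sum_\chi\|\delta^g_{j,\chi}\|\Big),\]
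where $\chi$ ranges over the members of $\Lambda_j$ supported in $I_{m'}\setminus I_m$. Letting $m'\to\infty$ gives $N_j(g)<\infty$.

Now $D_g$ is defined, and by \eqref{increments} the function $w-D_g$ is invariant under all finitely supported translations. It is therefore a constant $\gamma$, and $S=[g,\gamma]$.\qed

\subsection{The Weak Closure}

\begin{proposition}\label{closure}
Let $\beta$ be an admissible translation and $\gamma\in Y$. Then $[\beta,\gamma]\in W(\Phi)$ if and only if there are finitely supported $t_m\to\beta$ such that $N_j(\beta-t_m)\to0$ for every $j$.
\end{proposition}

\pf By \eqref{law}, $\Phi(t_m,\gamma_m)\to[\beta,\gamma]$ if and only if $[\beta-t_m,\gamma-\gamma_m]$ tends to the identity. This means that $t_m\to\beta$ and that each coordinate of $\gamma-\gamma_m+D_{\beta-t_m}$ tends to $0$ in measure.

If this happens, then $|\int e(D_{\beta-t_m,j})\,d\nu|\to1$, and the second bound in \eqref{twobounds} gives $N_j(\beta-t_m)\to0$. For the converse, take any finitely supported $\gamma_m\to\gamma$ and use the first bound in \eqref{twobounds}.\qed

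\section{Coding Trees}\label{coding}

\subsection{The Characters}

Let
\[I=\{(\sigma_i,n):0\le i\le n\},\qquad J=\{*\}\cup(\nn\times\{0,1,2\}),\]
regarded as disjoint sets, and fix an enumeration of their union. Write $x_n(\sigma)$ for the $(\sigma,n)$ coordinate of $x\in X$. We put $x_n(\sigma)=0$ when $(\sigma,n)\notin I$, in particular when $n=-1$. Thus $x$ is a sequence of weightings of the nodes, and the weighting at time $n$ involves only $\sigma_0,\dots,\sigma_n$.

Fix a tree $\mct$, and let $\mct(\sigma)$ be the set of children of $\sigma$ that belong to $\mct$. In the following table $(\sigma,n)$ ranges over $I$.
\[
\begin{array}{c|l|l|c}
j&\text{members of }\Lambda_j&\text{range}&c_j\\ \hline
*&x_n(\sigma)&\sigma=\emptyset&1/4\\
(s,0)&x_n(\sigma)-x_{n-1}(\sigma)&|\sigma|=s,\ n\text{ even}&0\\
(s,1)&x_n(\sigma)-x_{n-1}(\sigma)&|\sigma|=s,\ n\text{ odd}&0\\
(s,2)&x_n(\sigma)-\sum_{\tau\in\mct(\sigma)}x_n(\tau)&|\sigma|=s&0
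\end{array}
\]
In each $\Lambda_j$ the characters are nonzero and have pairwise disjoint finite supports. This is the only reason for separating even and odd $n$. Let $\Phi_\mct$ be the action that Section \ref{skew} attaches to these data.

By definition, $x\mapsto\beta+\epsilon x$ is admissible if and only if the following hold for every $s$:
\begin{align}
&\sum_n\Big\|\beta_n(\emptyset)-\frac{1-\epsilon}4\Big\|<\infty,\label{root}\\
&\sum_{|\sigma|=s}\sum_n\|\beta_n(\sigma)-\beta_{n-1}(\sigma)\|<\infty,\label{link}\\
&\sum_{|\sigma|=s}\sum_n\Big\|\beta_n(\sigma)-\sum_{\tau\in\mct(\sigma)}\beta_n(\tau)\Big\|<\infty.\label{balance}
\end{align}

\subsection{Flows and Branches}

\begin{lemma}\label{flow}
Suppose that $x\mapsto\beta+\epsilon x$ is admissible. Then $b(\sigma)=\lim_n\beta_n(\sigma)$ exists for every $\sigma$, and
\begin{equation}\label{kirchhoff}
b(\emptyset)=\frac{1-\epsilon}4,\qquad b(\sigma)=\sum_{\tau\in\mct(\sigma)}b(\tau).
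\end{equation}
Every $\sigma$ with $b(\sigma)\ne0$ lies on an infinite branch of $\mct$.
\end{lemma}

\pf The limits exist by \eqref{link}, and \eqref{root} gives the value at $\emptyset$. For all $n$,
\[\|\beta_n(\tau)\|\le\sum_k\|\beta_k(\tau)-\beta_{k-1}(\tau)\|,\]
and by \eqref{link} the right side is summable over $\tau\in\mct(\sigma)$. By dominated convergence, $\sum_{\tau\in\mct(\sigma)}\beta_n(\tau)$ tends to the absolutely convergent sum $\sum_{\tau\in\mct(\sigma)}b(\tau)$. By \eqref{balance} it also tends to $b(\sigma)$.

If $b(\sigma)\ne0$, it follows that $b(\tau)\ne0$ for some $\tau\in\mct(\sigma)$. Repeating this step produces an infinite branch through $\sigma$.\qed

We call $b$ the \emph{flow} of $\beta$.

\begin{lemma}\label{zeroflow}
Let $\beta$ be an admissible translation with flow $b$, and let $\gamma\in Y$. Then $[\beta,\gamma]\in W(\Phi_\mct)$ if and only if $b=0$.
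\end{lemma}

\pf We use Proposition \ref{closure}. Let $|\sigma|=s$ and let $t$ be finitely supported. The sequence $(\beta-t)_n(\sigma)$ starts at $0$ and tends to $b(\sigma)$, so
\[N_{(s,0)}(\beta-t)+N_{(s,1)}(\beta-t)\ge\|b(\sigma)\|.\]
Hence $[\beta,\gamma]\notin W(\Phi_\mct)$ if $b\ne0$.

Suppose that $b=0$. Let $t_m$ agree with $\beta$ at times $n<m$ and vanish at times $n\ge m$. Then $t_m$ is finitely supported and $t_m\to\beta$. A character of the table indexed by $(\sigma,n)$ vanishes at $\beta-t_m$ if $n<m$. If $n\ge m$ it has the same value at $\beta-t_m$ as at $\beta$, except that $x_m(\sigma)-x_{m-1}(\sigma)$ has the value $\beta_m(\sigma)$. Since $b=0$,
\[\sum_{|\sigma|=s}\|\beta_m(\sigma)\|\le\sum_{|\sigma|=s}\sum_{n>m}\|\beta_n(\sigma)-\beta_{n-1}(\sigma)\|.\]
So each $N_j(\beta-t_m)$ is at most twice the part $n\ge m$ of one of the convergent series \eqref{root}--\eqref{balance}, and it tends to $0$.\qed

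\begin{theorem}\label{abstract}
For every tree $\mct$:
\begin{enumerate}
\item some $S\in\MPT(\Omega)$ satisfies $S\Phi_\mct(a)S^{-1}=\Phi_\mct(-a)$ for all $a\in A$ if and only if $\mct$ has an infinite branch;
\item the centralizer of $\Phi_\mct(A)$ differs from $W(\Phi_\mct)$ if and only if $\mct$ has at least two infinite branches.
\end{enumerate}
\end{theorem}

\pf By Proposition \ref{rigid}, item 1 asks whether there is an admissible map of sign $-1$. The flow of such a map has $b(\emptyset)=\frac12$, so Lemma \ref{flow} gives an infinite branch.

Conversely, let $\zeta$ be an infinite branch. For $(\sigma,n)\in I$ put $\beta^\zeta_n(\sigma)=\frac12$ if $\sigma$ lies on $\zeta$, and $\beta^\zeta_n(\sigma)=0$ otherwise. With $\epsilon=-1$, every term of \eqref{root} is zero. For each $s$, a nonzero term of \eqref{link} or \eqref{balance} can occur only at the node $\zeta|s$, and only at times $n\le i$, where $\sigma_i=\zeta|(s+1)$. So $x\mapsto\beta^\zeta-x$ is admissible. This proves item 1.

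By Proposition \ref{rigid} and Lemma \ref{zeroflow}, item 2 asks whether some admissible translation has a nonzero flow. If $\zeta\ne\zeta'$ are infinite branches, composing the two maps just constructed gives the admissible translation $\beta^\zeta-\beta^{\zeta'}$. Its flow equals $\frac12$ at every node that lies on exactly one of the branches.

Suppose instead that $\mct$ has at most one infinite branch, and let $b$ be the flow of an admissible translation. By Lemma \ref{flow}, $b$ vanishes at all nodes that lie on no infinite branch. If there is a branch, \eqref{kirchhoff} then shows that $b$ is constant along it, with value $b(\emptyset)=0$. So $b=0$.\qed

\section{Smooth Realization}\label{smooth}

This section is independent of Sections \ref{skew} and \ref{coding}.

\begin{theorem}\label{realize}
To each toral action $\Phi$ one can assign $T_\Phi\in\Diff$ in such a way that:
\begin{enumerate}
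\item $T_\Phi$ is isomorphic to some $U\in\MPT(\Omega)$ with $\pow{U}=W(\Phi)$;
\item if $\Phi$ and $\Phi'$ agree on $A_n$, then $d_\infty(T_\Phi,T_{\Phi'})\le2^{2-n}$.
\end{enumerate}
\end{theorem}

\subsection{Smoothing a Conjugacy}

\begin{lemma}\label{dense}
Let $q\ge1$. Every element of $\MPT(M)$ that commutes with $R_{1/q}$ is a weak limit of elements of $\Diff$ that commute with $R_{1/q}$.
\end{lemma}

\pf The weak limits in question form a closed subgroup $G$ of $\MPT(M)$. Let $\Delta=[0,1/q)\times(0,1)$, and identify $M$ with $\Delta\times\bz/q\bz$ by $(z,i)\mapsto R_{i/q}z$. A transformation commuting with $R_{1/q}$ has the form
\[(z,i)\mapsto(hz,\ i+c(z)),\]
where $h\in\MPT(\Delta)$ and $c:\Delta\to\bz/q\bz$ is measurable. It suffices to show that $G$ contains the maps with $c=0$ and the maps with $h=\mathrm{id}$.

\smallskip
\noindent{\bf Case 1:} $c=0$. Here we only need to approximate $h$ by area preserving diffeomorphisms with compact support in the interior of $\Delta$.

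First let $h$ be the half-turn of a rectangle $B\subseteq\Delta$ about its center, extended by the identity. In centered coordinates $z=(z_1,z_2)$, write $B=[-a_1,a_1]\times[-a_2,a_2]$. For an integer $m\ge1$ put
\[E(z)=\big((z_1/a_1)^{2m}+(z_2/a_2)^{2m}\big)^{1/m}.\]
The set $\{E\le s\}$ has area $\kappa s$ for a constant $\kappa$. So away from the origin, the Hamiltonian flow $\phi_t$ of $E$ runs once around each level curve in time $\kappa$. It commutes with $z\mapsto-z$, which preserves each level curve. Hence $\phi_{\kappa/2}(z)=-z$.

Let $\rho$ be smooth, compactly supported in $(0,1)$ and equal to $\kappa/2$ on $[\frac1m,1-\frac1m]$. The map $z\mapsto\phi_{\rho(E(z))}(z)$ is the time one map of a smooth Hamiltonian flow with compact support in the interior of $B$. It equals $-z$ on $\{\frac1m\le E\le1-\frac1m\}$, and the measure of this set tends to that of $B$ as $m\to\infty$. So the half-turn belongs to $G$.

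Two adjacent cells of a grid are exchanged by translations if we apply the half-turn of their union and then the half-turn of each cell. These exchanges generate all permutations of the cells. Fact \ref{halmos} now completes Case 1.

\smallskip
\noindent{\bf Case 2:} $h=\mathrm{id}$. The function $c$ is a finite sum of indicator functions, so we may assume that $c=1_B$ for a measurable $B\subseteq\Delta$. Conjugating by a map from Case 1, we may assume that $B=\Delta\cap\{r<s\}$ for some $s\in[0,1]$. The map is then $R_{1/q}$ on $\{r<s\}$ and the identity elsewhere. It is a weak limit of shears $(\theta,r)\mapsto(\theta+\rho(r),r)$ with $\rho$ smooth and compactly supported in $(0,1)$, and these commute with every rotation.\qed

\subsection{The Construction}

We now prove Theorem \ref{realize}.

\pf Fix once and for all a measure isomorphism between $\Omega$ and $M$, and use it to regard $\Phi$ as taking values in $\MPT(M)$. We need two observations.

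First, let $\xi\in\bz^n$ have first entry $1$. Then there is a $K\in\MPT(M)$ with
\begin{equation}\label{circle}
KR_tK^{-1}=\Phi(t\xi)\quad\text{for all }t\in\bt.
\end{equation}
Indeed, $t\mapsto\Phi(t\xi)$ is conjugate to the action $\omega\mapsto\omega+t\xi$ on $\Omega$. Replacing $\omega_i$ by $\omega_i-\xi_i\omega_1$ for $2\le i\le n$ turns this into rotation of the first coordinate. The remaining coordinates form a measure space isomorphic to $(0,1)$.

Second, let $O_n$ be the set of $V\in\MPT(M)$ such that every element of $\Phi(A_n)$ is at distance less than $2^{-n}$ from some power of $V$. Since $\Phi(A_n)$ is compact, $O_n$ is open. By uniform continuity there is a $\delta_n>0$ such that $\Phi(a)\in O_n$ whenever the multiples of $a\in A_n$ are $\delta_n$-dense in $A_n$.

At stage $n\ge1$ we choose a vector $\xi_n\in\bz^n$ with first entry $1$, a $K_n$ satisfying \eqref{circle} for $\xi_n$, an $H_n\in\Diff$, a rational $\alpha_n$ and a radius $\eta_n>0$. We put
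\[U_n=K_nR_{\alpha_n}K_n^{-1}=\Phi(\alpha_n\xi_n),\qquad T_n=H_nR_{\alpha_n}H_n^{-1},\qquad P_n=H_nK_n^{-1},\]
so that $T_n=P_nU_nP_n^{-1}$. We will arrange that:
\begin{itemize}
\item[(a)] the closed ball of radius $2\eta_n$ about $U_n$ lies in $O_n$, and $\eta_{n+1}\le\eta_n/2$;
\item[(b)] $d(U_{n+1},U_n)<\eta_n$, \ $d(P_{n+1},P_n)<2^{-n}$ \ and \ $d_\infty(T_{n+1},T_n)<2^{-n}$.
\end{itemize}
To begin, take $\xi_1=(1)$, any $K_1$ as in \eqref{circle}, $H_1=\mathrm{id}$, and an $\alpha_1$ whose denominator is so large that $U_1\in O_1$. Then choose $\eta_1$ as in (a). Suppose that stage $n$ is complete, and write $\alpha_n=p/q$ in lowest terms.

\smallskip
\noindent{\bf Choosing the circle.} For a positive integer $l$ let
\[\xi_{n+1}=(\xi_n,0)+q\,(0,l,l^2,\dots,l^n).\]
For each nonzero $k\in\bz^{n+1}$, the number $k\cdot\xi_{n+1}$ is a nonzero polynomial in $l$, so it is nonzero for large $l$. By Weyl's criterion the circles $\{t\xi_{n+1}:t\in\bt\}$ become equidistributed in $A_{n+1}$ as $l\to\infty$. Fix an $l$ for which the circle is $\delta_{n+1}/2$-dense, and choose $K_{n+1}$ as in \eqref{circle}. Since $\alpha_n\xi_{n+1}=\alpha_n\xi_n$ in $A$, we have $K_{n+1}R_{\alpha_n}K_{n+1}^{-1}=U_n$. Therefore $K_n^{-1}K_{n+1}$ commutes with $R_{\alpha_n}$, and hence with $R_{1/q}$.

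\smallskip
\noindent{\bf Choosing the conjugacy.} By Lemma \ref{dense} there are $h\in\Diff$ that commute with $R_{1/q}$ and are arbitrarily close to $K_n^{-1}K_{n+1}$. As $h$ tends to $K_n^{-1}K_{n+1}$, the map $H_nhK_{n+1}^{-1}$ tends to $P_n$. So we can take $H_{n+1}=H_nh$ with $d(P_{n+1},P_n)<2^{-n}$. Note that $H_{n+1}R_{\alpha_n}H_{n+1}^{-1}=T_n$.

\smallskip
\noindent{\bf Choosing the rotation.} Let $\alpha_{n+1}$ tend to $\alpha_n$ through rationals different from $\alpha_n$. Then $U_{n+1}\to U_n$ weakly, and $T_{n+1}\to T_n$ in the $C^\infty$-topology. The denominator of $\alpha_{n+1}$ tends to infinity, so the multiples of $\alpha_{n+1}\xi_{n+1}$ are eventually $\delta_{n+1}$-dense in $A_{n+1}$. Thus we can fix $\alpha_{n+1}$ so that (b) holds and $U_{n+1}\in O_{n+1}$. Finally choose $\eta_{n+1}$ as in (a).

\smallskip
Both metrics are complete, so the limits $U=\lim U_n$ and $P=\lim P_n$ exist in $\MPT(M)$, and $T_\Phi=\lim T_n$ exists in $\Diff$. Passing to the weak limit in $T_n=P_nU_nP_n^{-1}$ gives $T_\Phi=PUP^{-1}$.

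Clearly $U\in W(\Phi)$. Also $d(U,U_n)\le2\eta_n$, so $U\in O_n$ for every $n$. As the $A_n$ increase to $A$, the closure of the powers of $U$ contains $\Phi(A)$. This proves item 1.

The conditions on the choices at stage $n$ involve only the earlier choices and the restriction of $\Phi$ to $A_n$. Make the choices by a fixed rule that depends on these data alone. Then two actions that agree on $A_n$ yield the same $T_n$. Since $d_\infty(T_\Phi,T_n)\le2^{1-n}$, item 2 follows.\qed

\section{The Proof of the Main Theorem}

For a tree $\mct$, let $\Phi_\mct$ be the action of Section \ref{coding}, which is toral by Lemma \ref{action}. Define
\[F^s(\mct)=T_{\Phi_\mct}.\]

\subsection{$F^s$ is a Reduction}

By Theorem \ref{realize}, $F^s(\mct)$ is isomorphic to a $U$ with $\pow{U}=W(\Phi_\mct)$. The properties in Theorem \ref{main} are isomorphism invariants, so we may check them for $U$.

By Lemmas \ref{generator} and \ref{action}, $U$ is ergodic. By Lemma \ref{generator} with $\epsilon=-1$, we have $U\cong U^{-1}$ if and only if some transformation reverses $\Phi_\mct$. By the same lemma with $\epsilon=1$, $C(U)$ is the centralizer of $\Phi_\mct(A)$. Items 1 and 2 of Theorem \ref{main} are now items 1 and 2 of Theorem \ref{abstract}.

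\subsection{$F^s$ is Continuous}

Fix $n$. Choose $m$ so that every $(\sigma,k)\in I$ among the first $n$ elements of $L$ has $k\le m$. The restriction of $\Phi_\mct$ to $A_n$ is determined by the characters whose supports contain one of these pairs. The tree enters only through the last row of the table, and at times $k\le m$ that row depends only on $\mct\cap\{\sigma_0,\dots,\sigma_m\}$. So if $\mct$ and $\mct'$ agree on $\{\sigma_0,\dots,\sigma_m\}$, their actions agree on $A_n$, and
\[d_\infty(F^s(\mct),F^s(\mct'))\le2^{2-n}.\]
This completes the proof of Theorem \ref{main}.\qed

\subsection{The Consequences}

The three sets in Corollary \ref{cor} are analytic. Each is obtained from a Borel condition by one existential quantifier over $\MPT(M)$, which asks either for an isomorphism or for a commuting map at positive distance from the powers of $T$.

By Theorem \ref{main}, the set of trees with an infinite branch is the preimage of the first set under $F^s$. It is the preimage of the third set under $\mct\mapsto(F^s(\mct),F^s(\mct)^{-1})$. It is the preimage of the second set under $\mct\mapsto F^s(\mct^+)$, where $\mct^+$ consists of all finite strings of zeros and all $\langle1\rangle^\frown\sigma$ with $\sigma\in\mct$. These maps are continuous, so Corollary \ref{cor} follows from Fact \ref{illfounded}.

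The map $\mct\mapsto(F^s(\mct),F^s(\mct)^{-1})$ also pulls the set of all isomorphic pairs back to the trees with an infinite branch. This proves Theorem \ref{notborel}.\qed

\begin{remark}\label{distal}
The generator $U$ commutes with $\Phi_\mct$, so by Proposition \ref{rigid} it has the form $(x,y)\mapsto(x+\beta,\,y+\varphi(x))$. Thus every $F^s(\mct)$, and its inverse, is isomorphic to an ergodic compact abelian group extension of a rotation. Consequently no Borel set of pairs agrees with isomorphism on this class, either in $\Diff$ or in $\MPT(M)$.
\end{remark}

\end{document}
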